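\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\pdim}{\operatorname{dim}_{\mathrm{P}}}
\newcommand{\cc}{\operatorname{cc}}
\renewcommand{\Pr}{\mathbb{P}}

\title{A short proof for the Prague dimension of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Patton and Warnke showed that a binomial random graph with fixed edge-probability typically has Prague dimension $\Theta(n/\log n)$, as conjectured by F\"uredi and Kantor. We give a short elementary proof. The upper bound comes from one deterministic greedy algorithm, analyzed by the pigeonhole principle, and it holds for every $n$-vertex graph with clique number $O(\log n)$.
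\end{abstract}

\section{Introduction}
One way to measure the complexity of a graph is to ask how many coordinates are needed to encode its adjacencies. The \emph{Prague dimension} $\pdim(G)$, due to Ne\v{s}et\v{r}il, Pultr and R\"odl~\cite{NP,NR78}, is the least $d$ for which the vertices of $G$ can be labeled by distinct vectors of length $d$ so that two vertices are adjacent exactly when their labels differ in every coordinate. Such a labeling is the same as an induced embedding of $G$ into a product of $d$ complete graphs.

Among graphs with $n$ vertices the dimension can reach $n-1$, see~\cite{LNP}. For the binomial random graph $\Gnp$ with fixed $p$, Ne\v{s}et\v{r}il and R\"odl~\cite{NR83} obtained a lower bound of order $n/\log n$, and F\"uredi and Kantor~\cite[Conjecture~15]{FK} predicted a matching upper bound. Their conjecture was confirmed by Guo, Patton and Warnke~\cite{GPW}. Later work of Molnar, R\"odl, Sales and Schacht~\cite{MRSS} and of Joos and Mattos~\cite{JM} treats sparse random graphs.

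The purpose of this note is to give a simple proof of the result for fixed $p$.\footnote{We write \emph{whp} (with high probability) for `with probability $1-o(1)$ as $n\to\infty$'. Logarithms without a base are natural, $\omega(G)$ is the clique number of $G$, and $\overline{G}$ is its complement.}

\begin{theorem}[Guo, Patton and Warnke]\label{thm:main}
Given $p\in(0,1)$, there exist $c,C>0$ such that whp
\[
c\,\frac{n}{\log n}\;\le\;\pdim(\Gnp)\;\le\;C\,\frac{n}{\log n}.
\]
\end{theorem}

The difficulty lies in the upper bound, and the only earlier proof that we know of is the one in~\cite{GPW}. It partitions the edges of the complement into cliques with a semi-random nibble. It then colors these cliques using a chromatic index theorem for random hypergraphs, which is established by the differential equation method. Our proof needs no random process and no concentration inequality. The only result it quotes is the Erd\H{o}s--Szekeres bound on Ramsey numbers.

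\subsection{Graphs without large cliques}
It turns out that just one property of $\Gnp$ matters for the upper bound: its cliques have size $O(\log n)$.

\begin{theorem}[Prague dimension of graphs without large cliques]\label{thm:det}
Given $B>0$, there exists $C>0$ such that every graph $G$ with $n\ge2$ vertices and $\omega(G)\le B\log n$ satisfies $\pdim(G)\le Cn/\log n$.
\end{theorem}

\noindent
To our knowledge this statement is new. It applies, for example, to every bipartite graph; for random bipartite graphs the bound was proposed in~\cite[Conjecture~16]{FK}.

\subsection{Covering the edges of a random graph by cliques}
Like~\cite{FK,GPW}, we approach the Prague dimension through clique coverings. Let $\cc(H)$ be the least number of cliques of $H$ that together cover all its edges. Call a coloring of a family of cliques \emph{proper} if cliques of equal color are vertex-disjoint, and let $\cc'(H)$ be the least number of colors in a properly colored clique covering of the edges of $H$. We use the standard inequality
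\begin{equation}\label{eq:dim}
\pdim(G)\le\cc'(\overline{G})+1
\end{equation}
from~\cite{NR78}. To verify it, extend each color class by singletons to a partition of $V(G)$ into independent sets of $G$. Give each vertex $v$ one coordinate per color, naming the part that contains $v$, and a last coordinate equal to $v$. The labels are distinct, and two of them agree somewhere exactly when the two vertices are non-adjacent in $G$.

Our argument also recovers the following two bounds. The first is due to Frieze and Reed~\cite{FR}, who improved on Bollob\'as, Erd\H{o}s, Spencer and West~\cite{BESW}. The second was conjectured in~\cite[Conjecture~17]{FK} and proved in~\cite{GPW}.

\begin{corollary}[Clique coverings of random graphs]\label{cor:cover}
For fixed $p\in(0,1)$, whp we have $\cc(\Gnp)=O(n^2/(\log n)^2)$ and $\cc'(\Gnp)=O(n/\log n)$.
\end{corollary}

\noindent
The paper~\cite{GPW} has further results on clique \emph{partitions} and on coverings with $p=p(n)\to0$. These are not needed for Theorem~\ref{thm:main}, and we do not reprove them.

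\subsection{Proof strategy: covering and coloring together}
We split the vertices of $H=\overline{G}$ into about $n/k$ cliques $A_1,A_2,\dots$ of size at most $k$, called \emph{blocks}, where $k$ is a small multiple of $\log n$. In round $i$ we cover all edges between $A_i$ and the earlier blocks, combining two ideas.

\textbf{Covering.} The earlier vertices have at most $2^k$ different neighborhoods in $A_i$. If the vertices of a clique $K$ share the same neighborhood $S\subseteq A_i$, then $K\cup S$ is a clique that covers \emph{every} edge between $K$ and $A_i$. So a round only has to partition a set of vertices into about $n/k$ such cliques $K$, and no sparse graph of leftover edges arises.

Sorting vertices by their neighborhoods in blocks of logarithmic size is a classical device for coverings by complete bipartite graphs, going back to Lupanov~\cite{L}. Related results in that setting are the $O(n/\log n)$ bounds of Erd\H{o}s and Pyber~\cite{EP} for the number of bicliques at each vertex, and of Pudl\'ak and R\"odl~\cite{PR} for covering a bipartite graph by vertex-disjoint unions of bicliques.\footnote{We quote the result of~\cite{PR} from memory, and have not compared its proof with ours.}

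\textbf{Coloring.} We pick the color first and the clique afterwards. At each vertex at least half of the colors will still be usable, so some color is usable at half of the vertices awaiting treatment, and we look for $K$ among those. This is the idea behind Kahn's bound on the choice number of random graphs, see~\cite{A}. It removes the need for a hypergraph coloring theorem.

\subsubsection{Technical result: properly colored clique covering}
This strategy works whenever all large vertex sets contain a clique of size $k$.

\begin{theorem}\label{thm:tech}
Let $k,m\ge1$ be integers, and let $H$ be an $n$-vertex graph in which every set of $m$ vertices contains a clique of size $k$. Set
\[
\ell:=\lceil n/k\rceil+2^{k+1}m.
\]
Then $\cc'(H)\le6\ell+1$ and $\cc(H)\le\ell^2+\ell$.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:alg} contains the algorithm and the proof of Theorem~\ref{thm:tech}. In Section~\ref{sec:dim} we deduce Theorems~\ref{thm:main}--\ref{thm:det} and Corollary~\ref{cor:cover}. Section~\ref{sec:concl} comments on the sharpness of Theorem~\ref{thm:det}.

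\section{Greedy clique covering algorithm}\label{sec:alg}
Throughout this section $H$, $k$, $m$ and $\ell$ are as in Theorem~\ref{thm:tech}, and $N(v)$ denotes the neighborhood of $v$ in $H$.

\subsection{Details of the algorithm}
Remove vertex-disjoint cliques of size $k$ from $H$ for as long as possible. Fewer than $m$ vertices remain, and we regard each of them as a clique of size one. This partitions $V(H)$ into cliques $A_1,\dots,A_t$ of size at most $k$, the blocks, where $t\le n/k+m\le\ell$.

The algorithm records cliques one at a time, giving each a color from $\{1,\dots,6\ell\}$. At any moment, a color $c$ is \emph{free at} a vertex $v$ if
\begin{itemize}
\item[(F1)] no clique recorded so far in the current round has color $c$, and
\item[(F2)] no clique recorded in an earlier round contains $v$ and has color $c$.
\end{itemize}

\medskip
\noindent\textbf{Algorithm: Greedy colored clique covering}
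\begin{algorithmic}[1]
\FOR{rounds $i=1,\dots,t$}
\STATE Set $R:=A_1\cup\dots\cup A_{i-1}$.
\WHILE{$R\neq\varnothing$}
\STATE Choose a color $c$, a set $S\subseteq A_i$ and a non-empty clique $K\subseteq R$ such that, for all $v\in K$, the color $c$ is free at $v$ and $N(v)\cap A_i=S$. Subject to this, maximize $|K|$.
\STATE Record $K\cup S$ with color $c$, and remove the vertices of $K$ from $R$.
\ENDWHILE
\ENDFOR
\STATE Return the recorded cliques, together with the blocks $A_1,\dots,A_t$ in one extra color.
\end{algorithmic}
\medskip

\noindent
Each recorded set $K\cup S$ is indeed a clique, since $K$ and $S$ are cliques and every vertex of $K$ is adjacent to all of $S$. We call one pass through the while-loop a \emph{step}.

\subsection{The clique covering: proof of Theorem~\ref{thm:tech}}
The heart of the proof is the following count.

\begin{lemma}\label{lem:steps}
The choice in line~4 is always possible, and each round ends within $\ell$ steps.
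\end{lemma}

\begin{proof}
Suppose by induction that this holds for all rounds before round $i$. Consider the start of one of the first $\ell$ steps of round $i$, and fix $v\in R$. Fewer than $\ell$ colors violate~(F1). The vertex $v$ lies in at most $\ell$ cliques from the round of its own block, and in at most one clique from each other round. So at most $\ell+t\le2\ell$ colors violate~(F2). Hence at least half of the $6\ell$ colors are free at $v$. In particular, $K=\{v\}$ is an allowed choice.

Suppose now that $|R|\ge2^{k+1}m$. By averaging, some color $c$ is free at $|R|/2\ge2^km$ or more vertices of $R$. Since $A_i$ has at most $2^k$ subsets, some $m$ of these vertices have the same neighborhood $S$ in $A_i$. These $m$ vertices contain a clique of size $k$, so the step removes at least $k$ vertices from $R$.

It follows that $|R|<2^{k+1}m$ after at most $\lceil n/k\rceil$ steps, and that $R$ is empty after at most $2^{k+1}m$ further steps. These numbers add up to $\ell$.
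\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
By Lemma~\ref{lem:steps} the algorithm returns at most $t\ell+t\le\ell^2+\ell$ cliques, and it uses at most $6\ell+1$ colors.

\emph{All edges are covered.} An edge inside a block is covered by that block. Any other edge $uv$ has $u\in A_i$ and $v\in A_j$ with $j<i$. In some step of round $i$ we have $v\in K$. Then $u\in N(v)\cap A_i=S$, so $K\cup S$ covers $uv$.

\emph{The coloring is proper.} The blocks are pairwise disjoint. Let $K\cup S$ be recorded in round $i$ with color $c$, and let $Q$ be a clique of color $c$ recorded before it. By~(F1), $Q$ comes from an earlier round. Thus $Q\subseteq A_1\cup\dots\cup A_{i-1}$, and so $Q$ is disjoint from $S\subseteq A_i$. By~(F2), $Q$ is also disjoint from $K$.
\end{proof}

\section{Bounds on the Prague dimension}\label{sec:dim}

\subsection{Graphs without large cliques: proof of Theorem~\ref{thm:det}}
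We use the Erd\H{o}s--Szekeres bound~\cite{ES}: for integers $w,k\ge1$, every graph with $\binom{w+k}{k}$ vertices has a clique of size $w+1$ or an independent set of size $k+1$.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Choose $\varepsilon=\varepsilon(B)>0$ so small that $L:=2e(1+B/\varepsilon)$ satisfies $\varepsilon\log L\le1/2$. This is possible since $\varepsilon\log(1/\varepsilon)\to0$ as $\varepsilon\to0$. Set
\[
w:=\omega(G),\qquad k:=\lceil\varepsilon\log n\rceil,\qquad m:=\binom{w+k}{k}.
\]
By the Erd\H{o}s--Szekeres bound, every set of $m$ vertices contains a clique of $\overline{G}$ of size $k$. Since $w/k\le B/\varepsilon$, we also have
\[
2^km\le\Bigl(\frac{2e(w+k)}{k}\Bigr)^k\le L^{k}\le L^{1+\varepsilon\log n}\le L\sqrt n.
\]
So Theorem~\ref{thm:tech} applies to $H=\overline{G}$ with $\ell\le n/(\varepsilon\log n)+1+2L\sqrt n$. It gives
\begin{equation}\label{eq:cover}
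\cc'(\overline{G})=O\Bigl(\frac{n}{\log n}\Bigr)
\qquad\text{and}\qquad
\cc(\overline{G})=O\Bigl(\frac{n^2}{(\log n)^2}\Bigr),
\end{equation}
with implicit constants depending only on $B$. Now apply~\eqref{eq:dim}.
\end{proof}

\subsection{Random graphs: proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cover}}
Only two standard union bounds remain.

\begin{proof}[Proof of the upper bounds]
For $s:=\lceil3\log_{1/p}n\rceil+1$ we have
\[
\Pr\bigl(\omega(\Gnp)\ge s\bigr)\le n^sp^{\binom s2}=\bigl(np^{(s-1)/2}\bigr)^s\le n^{-s/2}=o(1).
\]
Thus whp $\omega(\Gnp)\le4\log_{1/p}n$, and Theorem~\ref{thm:det} with $B=4/\log(1/p)$ gives the upper bound in Theorem~\ref{thm:main}. Corollary~\ref{cor:cover} follows in the same way by applying~\eqref{eq:cover} to $G=\overline{\Gnp}$, which is distributed as $G_{n,1-p}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We count labelings, as in similar arguments of~\cite{FK,GPW}. Set $\rho:=\max\{p,1-p\}$, $c:=\frac13\log(1/\rho)$ and $d:=\lfloor cn/\log n\rfloor$. A graph on $\{1,\dots,n\}$ of Prague dimension at most $d$ is determined by $n$ vectors in $\{1,\dots,n\}^d$, because we may rename the values in each coordinate and repeat a coordinate if necessary. Hence there are at most $n^{nd}\le e^{cn^2}$ such graphs. Each of them equals $\Gnp$ with probability at most $\rho^{\binom n2}$, so
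\[
\Pr\bigl(\pdim(\Gnp)\le cn/\log n\bigr)\le\exp\Bigl(cn^2-3c\tbinom n2\Bigr)=o(1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concl}
Our argument gives away constant factors, and it leaves open the following question from~\cite{GPW}.

\begin{problem}
For fixed $p\in(0,1)$, find an asymptotic formula for the typical value of $\pdim(\Gnp)$.
\end{problem}

We close by noting that Theorem~\ref{thm:det} is sharp in two senses. Both rest on one observation: the non-neighbors of any vertex $v$ are covered by $\pdim(G)$ independent sets, namely the sets of vertices that agree with $v$ in a given coordinate.

\subsection{Ramsey graphs}
Suppose that $G$ has no clique and no independent set with more than $B\log n$ vertices, where $n$ is large. Erd\H{o}s and Szemer\'edi~\cite{ESz} showed that the edge density of $G$ then lies in $[\eta,1-\eta]$ for some $\eta=\eta(B)>0$. So some vertex has at least $\eta(n-1)$ non-neighbors, which gives $\pdim(G)\ge\eta(n-1)/(B\log n)$. Together with Theorem~\ref{thm:det}, this shows that every such graph has Prague dimension $\Theta(n/\log n)$.

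\subsection{Larger cliques}
The constant $C$ in Theorem~\ref{thm:det} must grow with $B$, even for large $n$. Fix $p\in(0,1)$, and form $G$ by adding an isolated vertex $v$ to $G_{n-1,p}$. Whp $\omega(G)\le4\log_{1/p}n$, and all independent sets of $G-v$ have size at most $4\log_{1/(1-p)}n$. Therefore whp
\[
\pdim(G)\ge\frac{\log(1/(1-p))}{4}\cdot\frac{n-1}{\log n},
\]
and the first factor tends to infinity as $p\to1$.

\small
\begin{thebibliography}{99}

\bibitem{A} N.~Alon. Restricted colorings of graphs. In \emph{Surveys in Combinatorics, 1993}, London Math. Soc. Lecture Note Ser. 187, Cambridge University Press (1993), 1--33.

\bibitem{BESW} B.~Bollob\'as, P.~Erd\H{o}s, J.~Spencer and D.B.~West. Clique coverings of the edges of a random graph. \emph{Combinatorica} \textbf{13} (1993), 1--5.

\bibitem{EP} P.~Erd\H{o}s and L.~Pyber. Covering a graph by complete bipartite graphs. \emph{Discrete Math.} \textbf{170} (1997), 249--251.

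\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{ESz} P.~Erd\H{o}s and E.~Szemer\'edi. On a Ramsey type theorem. \emph{Period. Math. Hungar.} \textbf{2} (1972), 295--299.

\bibitem{FR} A.~Frieze and B.~Reed. Covering the edges of a random graph by cliques. \emph{Combinatorica} \textbf{15} (1995), 489--497.

\bibitem{FK} Z.~F\"uredi and I.~Kantor. Kneser ranks of random graphs and minimum difference representations. \emph{SIAM J. Discrete Math.} \textbf{32} (2018), 1016--1028. arXiv:1701.08292.

\bibitem{GPW} H.~Guo, K.~Patton and L.~Warnke. Prague dimension of random graphs. \emph{Combinatorica} \textbf{43} (2023), 853--884. arXiv:2011.09459.

\bibitem{JM} F.~Joos and L.~Mattos. On the Prague dimension of sparse random graphs. Preprint (2025), arXiv:2512.08899.

\bibitem{LNP} L.~Lov\'asz, J.~Ne\v{s}et\v{r}il and A.~Pultr. On a product dimension of graphs. \emph{J. Combin. Theory Ser. B} \textbf{29} (1980), 47--67.

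\bibitem{L} O.B.~Lupanov. On rectifier and switching-and-rectifier schemes (in Russian). \emph{Dokl. Akad. Nauk SSSR} \textbf{111} (1956), 1171--1174.

\bibitem{MRSS} A.~Molnar, V.~R\"odl, M.~Sales and M.~Schacht. Representation and dimension of sparse random graphs. Preprint (2025).

\bibitem{NP} J.~Ne\v{s}et\v{r}il and A.~Pultr. A Dushnik--Miller type dimension of graphs and its complexity. In \emph{Fundamentals of Computation Theory}, Lecture Notes in Comput. Sci. 56, Springer (1977), 482--493.

\bibitem{NR78} J.~Ne\v{s}et\v{r}il and V.~R\"odl. A simple proof of the Galvin--Ramsey property of the class of all finite graphs and a dimension of a graph. \emph{Discrete Math.} \textbf{23} (1978), 49--55.

\bibitem{NR83} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Products of graphs and their applications. In \emph{Graph Theory (\L ag\'ow, 1981)}, Lecture Notes in Math. 1018, Springer (1983), 151--160.

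\bibitem{PR} P.~Pudl\'ak and V.~R\"odl. Some combinatorial-algebraic problems from complexity theory. \emph{Discrete Math.} \textbf{136} (1994), 253--279.

\end{thebibliography}

\end{document}
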